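\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\usS}{\overline{\mathcal S}}
\newcommand{\usM}{\overline{\mathcal M}}
\newcommand{\lsS}{\underline{\mathcal S}}
\newcommand{\lsM}{\underline{\mathcal M}}
\newcommand{\ls}{\underline{\sigma}}
\newcommand{\us}{\overline{\sigma}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{question}[Theorem]{Question}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}
\numberwithin{Theorem}{section}

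\begin{document}
\title[Minkowski measurability and surface area]{Minkowski measurability and surface area: the optimal class of gauge functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rataj and Winter proved that Minkowski measurability of a set in $\R^d$ can be read off from the surface area of its parallel sets, for power gauge functions and certain perturbations of them. We determine, in every dimension, exactly for which gauge functions $h$ this is true. Unless there is no $h$-Minkowski measurable set at all, it is necessary and sufficient that $rh'(r)/h(r)$ is bounded away from zero and that $h'$ oscillates slowly. More generally, for every $h$ we find the best bounds for the lower and upper S-content in terms of the Minkowski content, and show that a typical set with the given Minkowski content attains both. In particular, the equivalence fails for every slowly varying gauge function, which answers a question of Rataj and Winter. For the planar Brownian path, whose gauge function is slowly varying, we nevertheless obtain an almost sure expansion of the boundary length of the parallel sets to all orders.
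\end{abstract}
\maketitle

\section{Introduction}

Throughout, $A\subset\R^d$ is a nonempty bounded set, $d\ge1$, and $d_A$ is its distance function. For $r\ge0$ we consider the parallel set $A_r:=\{x\in\R^d: d_A(x)\le r\}$ together with its volume and its surface area,
\[
V_A(r):=\mathcal H^d(A_r),\qquad S_A(r):=\mathcal H^{d-1}(\partial A_r).
\]
Neither changes when $A$ is replaced by its closure. By the work of Kneser \cite{Kneser} and Stach\'o \cite{Stacho}, $V_A$ has one-sided derivatives, and
\begin{equation}\label{eq:VS}
(V_A)'_+(r)\le S_A(r)\le (V_A)'_-(r)\qquad\text{for all } r>0,
\end{equation}
see \cite{HLW,RW10,RW13}. We are concerned with the question when an asymptotic formula for $V_A(r)$ as $r\to0$ may be differentiated.

By a \emph{gauge function} we mean a differentiable function $h:(0,\infty)\to(0,\infty)$ with $h'>0$ and $h(0+)=0$. Only its values near $0$ matter. The lower and upper \emph{generalized Minkowski contents} and \emph{S-contents} of $A$ are
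\begin{align*}
\lsM(h;A)&:=\liminf_{r\to0}\frac{V_A(r)}{h(r)},&\usM(h;A)&:=\limsup_{r\to0}\frac{V_A(r)}{h(r)},\\
\lsS(h';A)&:=\liminf_{r\to0}\frac{S_A(r)}{h'(r)},&\usS(h';A)&:=\limsup_{r\to0}\frac{S_A(r)}{h'(r)}.
\end{align*}
We write $\sM(h;A)$ and $\sS(h';A)$ when the limits exist. If the respective limit lies in $(0,\infty)$, then $A$ is called \emph{$h$-Minkowski measurable} or \emph{$h'$-S-measurable}. The notation $f\sim g$ means that $f(r)/g(r)\to1$ as $r\to0$, and $f\approx g$ means that this ratio stays between two positive constants near $0$. The following relations are due to Rataj and Winter.

\begin{Theorem}\label{thm:RW} \cite[Proposition~3.1]{RW10}, \cite[Theorems~3.2 and 3.7]{RW13}\\
Let $A\subset\R^d$ be bounded with $V_A(0)=0$ and let $h$ be a gauge function. Then
\begin{equation}\label{eq:abel}
\lsS(h';A)\le\lsM(h;A)\le\usM(h;A)\le\usS(h';A).
\end{equation}
If $h(r)=r^sg(r)$ with $s\in(0,d]$, $g$ nondecreasing and $rg'(r)/g(r)\to0$ as $r\to0$, then, for every $M\in(0,\infty)$,
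\begin{equation}\label{eq:equiv}
\sM(h;A)=M\quad\Longleftrightarrow\quad\sS(h';A)=M.
\end{equation}
\end{Theorem}

For constant $g$, \eqref{eq:equiv} is the main theorem of \cite{RW13}, which extends a result of Honzl and Rataj \cite{HR}. It was localized by Winter \cite{W19}, and anisotropic contents were compared by Fry\v s \cite{Frys}. Eichinger and Winter \cite{EW} treated smooth regularly varying gauge functions of index in $(0,1)$ in their study of fractal strings. These results concern power functions or give sufficient conditions on $h$. The negative results in \cite{HR} and \cite[Section~4]{RW13} concern two particular gauge functions, and the counterexamples there are abstract Kneser functions rather than volume functions. Whether \eqref{eq:equiv} can fail for a set is asked in \cite[Question~4.1]{RW13}.

Here we find the exact range of validity of \eqref{eq:equiv}. Suppose that some set in $\R^d$ is $h$-Minkowski measurable; otherwise neither side of \eqref{eq:equiv} ever holds. We show in Theorem~\ref{thm:char} that \emph{\eqref{eq:equiv} is true for all bounded $A\subset\R^d$ with $V_A(0)=0$ if and only if}
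\begin{equation}\label{eq:cond}
\liminf_{r\to0}\frac{rh'(r)}{h(r)}>0\qquad\text{and}\qquad\lim_{r\to0,\ s/r\to1}\frac{h'(s)}{h'(r)}=1.
\end{equation}
This follows from optimal bounds which cover every gauge function. A nondecreasing function $f>0$ is said to have \emph{positive increase} if $\liminf_{r\to0}f(ar)/f(r)>1$ for some $a>1$. If $h$ has positive increase and $\sM(h;A)=M\in(0,\infty)$, then
\[
\ls(h)\,M\le\lsS(h';A)\le\usS(h';A)\le\us(h)\,M
\]
with explicit constants given in \eqref{eq:sigma}, and for a typical such set, in the sense of Baire category, both outer inequalities are equalities. If $h$ does not have positive increase, then a typical such set has $\lsS(h';A)=0$ and $\usS(h';A)=\infty$. See Theorems~\ref{thm:bounds} and~\ref{thm:optimal}.

The positive statements, in Sections~\ref{sec:two} and~\ref{sec:gauge}, are Tauberian results for Kneser functions. They use the difference quotient argument of \cite{RW13}, which is a form of the monotone density theorem \cite[Section~1.7]{BGT}. Conditions like \eqref{eq:cond} are familiar in that area, see \cite{BGT,BKS}, and converses of L'H\^opital's rule for convex functions have been studied by Bratishchev and Braichev, see \cite{Br}. The main new point is the optimality for \emph{sets}, proved in Section~\ref{sec:counter}. As no description of the volume functions of sets in $\R^d$ is at our disposal, we start from an arbitrary set and modify it. The key step is to rescale a set at large radii while keeping the asymptotics of its parallel volume at small radii.

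Section~\ref{sec:char} contains the resulting characterizations of \eqref{eq:equiv} and of its analogue for two sided bounds, as well as the case of regularly varying gauge functions. Finally, Section~\ref{sec:BM} deals with the planar Brownian path, which motivated the use of general gauge functions in \cite{RW13} and was left open there.

\section{Two sided bounds}\label{sec:two}

A continuous nondecreasing function $f:(0,\infty)\to(0,\infty)$ is a \emph{Kneser function of order $d$} if $f(tb)-f(ta)\le t^d(f(b)-f(a))$ whenever $0<a\le b$ and $t\ge1$. The volume function $V_A$ is of this kind \cite{Kneser}. By \cite[Theorem~1]{Stacho}, $r^{1-d}f'_+(r)$ is nonincreasing, that is, $x\mapsto f(x^{1/d})$ is concave. This has two consequences which we use constantly. First,
\begin{equation}\label{eq:doubling}
f(r)\le f(tr)\le t^df(r)\qquad\text{for } t\ge1.
\end{equation}
Second, the quotient
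\[
Q_tf(r):=\frac{d\,(f(tr)-f(r))}{(t^d-1)\,r},\qquad t>0,\ t\ne1,
\]
is nonincreasing in $t$, and
\begin{equation}\label{eq:Q}
\sup_{a>1}Q_af(r)=f'_+(r)\le f'_-(r)=\inf_{0<b<1}Q_bf(r).
\end{equation}

Iterating its definition, we see that positive increase of $f$ is equivalent to $\liminf_{r\to0}f(ar)/f(r)\to\infty$ as $a\to\infty$. Hence this property is invariant under $\approx$. A gauge function with $\liminf_{r\to0}rh'(r)/h(r)>0$ has positive increase, by the mean value theorem for $\log h$. For Kneser functions the converse holds too.

\begin{Proposition}\label{prop:two}
Let $f$ be a Kneser function of order $d$. Then $rf'_-(r)\le d\,f(r)$ for all $r>0$, and $f$ has positive increase if and only if
\[
\liminf_{r\to0}\frac{rf'_+(r)}{f(r)}>0.
\]
In this case $|f(tr)-f(r)|\approx f(r)$ for each fixed $t\neq1$.
\end{Proposition}

\begin{proof}
The first claim follows by letting $b\to0$ in \eqref{eq:Q}. If $f(ar)\ge(1+c)f(r)$ for some $a>1$, $c>0$ and all small $r$, then \eqref{eq:Q} gives $rf'_+(r)\ge dc\,f(r)/(a^d-1)$. Conversely, if $rf'_+(r)\ge cf(r)$ near $0$, integration yields $f(tr)\ge t^cf(r)$ for each $t>1$ and all small $r$. This implies positive increase and, together with \eqref{eq:doubling}, the last claim.
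\end{proof}

\begin{Theorem}\label{thm:two}
Let $A\subset\R^d$ be bounded with $V_A(0)=0$ and let $h$ be a gauge function with $h'(r)\approx h(r)/r$. Then $V_A\approx h$ if and only if $S_A\approx h'$.
\end{Theorem}

\begin{proof}
If $V_A\approx h$, then $V_A$ has positive increase because $h$ has. Proposition~\ref{prop:two} and \eqref{eq:VS} give $S_A(r)\approx V_A(r)/r\approx h'(r)$. The converse is contained in \eqref{eq:abel}.
\end{proof}

This extends the statement about $h'$ in \cite[Theorem~3.4]{RW13}. We shall see in Theorem~\ref{thm:twochar} that the hypothesis on $h$ is necessary.

\section{General gauge functions}\label{sec:gauge}

The constants in our bounds compare $h'$ with the difference quotients of $h$. Put
\begin{equation}\label{eq:sigma}
\ls(h):=\lim_{t\searrow1}\liminf_{r\to0}\frac{h(tr)-h(r)}{(t-1)\,rh'(r)},\qquad
\us(h):=\lim_{t\nearrow1}\limsup_{r\to0}\frac{h(tr)-h(r)}{(t-1)\,rh'(r)}.
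\end{equation}
The next statement shows that the outer limits exist whenever we need them.

\begin{Proposition}\label{prop:bounds}
Let $f$ be a Kneser function of order $d$ and let $h$ be a gauge function of positive increase with $f\sim Ch$, $C\in(0,\infty)$. Then $\ls(h)$ and $\us(h)$ exist in $[0,\infty]$ and
\begin{equation}\label{eq:sigmaQ}
C\ls(h)=\sup_{a>1}\liminf_{r\to0}\frac{Q_af(r)}{h'(r)},\qquad
C\us(h)=\inf_{0<b<1}\limsup_{r\to0}\frac{Q_bf(r)}{h'(r)}.
\end{equation}
Consequently,
\[
C\ls(h)\le\liminf_{r\to0}\frac{f'_+(r)}{h'(r)}\le\limsup_{r\to0}\frac{f'_-(r)}{h'(r)}\le C\us(h).
\]
\end{Proposition}

\begin{proof}
Fix $t\ne1$. By \eqref{eq:doubling}, the increments $f(tr)-f(r)$ and $C(h(tr)-h(r))$ differ by $o(f(r))$. By Proposition~\ref{prop:two}, the first one is of exact order $f(r)$. Therefore
\[
\frac{Q_tf(r)}{h'(r)}\sim C\,\frac{d(t-1)}{t^d-1}\cdot\frac{h(tr)-h(r)}{(t-1)\,rh'(r)}\qquad\text{as } r\to0.
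\]
The left hand side is nonincreasing in $t$, and $d(t-1)/(t^d-1)\to1$ as $t\to1$. This proves the existence of the limits and \eqref{eq:sigmaQ}. The last assertion follows from \eqref{eq:Q}.
\end{proof}

\begin{Proposition}\label{prop:cond}
Let $h$ be a gauge function with $f\sim Ch$ for some Kneser function $f$ of order $d$ and some $C\in(0,\infty)$. Then \eqref{eq:cond} holds if and only if $h$ has positive increase and $\ls(h)=\us(h)=1$.
\end{Proposition}

\begin{proof}
The first part of \eqref{eq:cond} implies positive increase. By the mean value theorem, the quotient in \eqref{eq:sigma} equals $h'(s)/h'(r)$ for some $s$ between $r$ and $tr$. So the second part of \eqref{eq:cond} gives $\ls(h)=\us(h)=1$.

For the converse, Proposition~\ref{prop:bounds} yields $f'_+\sim Ch'$, and then the first part of \eqref{eq:cond} follows from Proposition~\ref{prop:two}. Let $r_n\to0$ and $s_n/r_n\to1$, and fix $a>1$. By \eqref{eq:doubling}, both $f(s_n)-f(r_n)$ and $f(as_n)-f(ar_n)$ are $o(f(r_n))$. Using Proposition~\ref{prop:two} again, we get $Q_af(s_n)/Q_af(r_n)\to1$. Hence
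\[
\liminf_{n\to\infty}\frac{h'(s_n)}{h'(r_n)}=\liminf_{n\to\infty}\frac{f'_+(s_n)}{Ch'(r_n)}\ge\liminf_{n\to\infty}\frac{Q_af(r_n)}{Ch'(r_n)}.
\]
By \eqref{eq:sigmaQ}, the supremum of the right hand side over $a>1$ is at least $\ls(h)=1$. Interchanging the two sequences, we conclude that $h'(s_n)/h'(r_n)\to1$.
\end{proof}

\begin{Theorem}\label{thm:bounds}
Let $A\subset\R^d$ be bounded with $V_A(0)=0$, let $h$ be a gauge function of positive increase and let $M\in(0,\infty)$. If $\sM(h;A)=M$, then
\[
\ls(h)\,M\le\lsS(h';A)\le M\le\usS(h';A)\le\us(h)\,M.
\]
If $h$ satisfies \eqref{eq:cond}, then $\sM(h;A)=M$ if and only if $\sS(h';A)=M$.
\end{Theorem}

\begin{proof}
Apply Propositions~\ref{prop:bounds} and~\ref{prop:cond} to $f=V_A$, and use \eqref{eq:VS} and \eqref{eq:abel}.
\end{proof}

\begin{Remark}
Condition \eqref{eq:cond} holds whenever $rh'(r)/h(r)$ has a positive finite limit. This includes the gauge functions of Theorem~\ref{thm:RW} and also, for example, $r^s|\log r|$. It holds as well for $h(r)=r^sp(\log r)$, where $s>0$ and $p$ is a positive periodic $C^1$ function with $sp+p'>0$. Such an $h$ is not regularly varying unless $p$ is constant.
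\end{Remark}

\section{Counterexamples}\label{sec:counter}

We now show that nothing better than Theorem~\ref{thm:bounds} is true. Fix a nonempty compact set in $\R^d$ of volume zero, and let $\sX$ be the class of all compact sets whose volume functions are asymptotically equal to that of the fixed set. Let $\kappa_d$ denote the volume of the unit ball. A set $A$ of $N$ points has $V_A(r)=N\kappa_dr^d$ for small $r$. Therefore
\begin{equation}\label{eq:infinite}
r^d=o(V_A(r))\ \text{ as } r\to0\qquad\text{if $A$ is infinite},
\end{equation}
and the sets in $\sX$ are either all finite or all infinite.

With $d_H$ denoting the Hausdorff distance, we equip $\sX$ with the metric
\[
\varrho(A,B):=d_H(A,B)+\sup_{r>0}\Bigl|\log\frac{V_B(r)}{V_A(r)}\Bigr|.
\]
The supremum is finite, since the ratio is continuous and tends to $1$ at $0$ and at $\infty$. By \eqref{eq:doubling}, for any two compact sets,
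\begin{equation}\label{eq:Hausdorff}
B\subset A_\gamma\quad\Longrightarrow\quad V_B(r)\le V_A(r+\gamma)\le(1+\gamma/r)^dV_A(r).
\end{equation}
So $B\mapsto V_B(r)$ is $d_H$-continuous for each $r>0$. It follows that $(\sX,\varrho)$ is \emph{complete}. Indeed, a Cauchy sequence has a Hausdorff limit $B$, and the logarithms of its volume functions converge to $\log V_B$ pointwise, hence uniformly. This forces $B\in\sX$.

For a function $p:(0,\infty)\to(0,\infty)$, $c>0$ and $k\in\N$, consider the following classes of nonempty compact sets:
\begin{align*}
\sU(p,c,k)&:=\{B: (V_B)'_+(r)>c\,p(r)\text{ for some } r<1/k\},\\
\sL(p,c,k)&:=\{B: (V_B)'_-(r)<c\,p(r)\text{ for some } r<1/k\}.
\end{align*}
By \eqref{eq:Q}, both are $d_H$-open. Our task is to show that they meet $\sX$ in dense subsets. We begin by noting that a small cube can be attached to a set at little cost.

\begin{Lemma}\label{lem:cube}
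Let $A$ be an infinite compact set and $\eps>0$. There is $\gamma>0$ such that every cube $W\subset A_\gamma$, of side length $\ell$ say, satisfies
\[
V_{A\cup W}(r)\le(1+\eps)V_A(r)+(2\ell)^d\qquad\text{for all } r>0.
\]
\end{Lemma}

\begin{proof}
By \eqref{eq:infinite}, there is $r_0>0$ with $(4r)^d\le\eps V_A(r)$ for $r\le r_0$. For these $r$ use $V_W(r)\le(\ell+2r)^d\le(2\ell)^d+(4r)^d$. For $r\ge r_0$ use \eqref{eq:Hausdorff}, with $\gamma$ so small that $(1+\gamma/r_0)^d\le1+\eps$.
\end{proof}

The dilate $\lambda A$ of a set $A\in\sX$ does not in general belong to $\sX$. The next lemma replaces it by a set which does.

\begin{Lemma}\label{lem:scale}
Let $A\in\sX$ and $\eps>0$. If $m\in\N$ is large enough and $\lambda=1\pm1/m$, then $\lambda A$ is a $d_H$-limit of sets $B\in\sX$ with $\varrho(A,B)<\eps$.
\end{Lemma}

\begin{proof}
Let $m\ge2$ and $K:=m^{1/(d+1)}$, so that $K^d/m=1/K$. In this proof, the constants in $O(\cdot)$ depend on $d$ only. Since $d_H(A,\lambda A)\to0$ as $m\to\infty$, it suffices to find compact sets $B$ arbitrarily close to $\lambda A$ such that
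\begin{equation}\label{eq:goal}
V_B\sim V_A\qquad\text{and}\qquad V_B(r)=(1+O(1/K))\,V_A(r)\quad\text{for all } r>0.
\end{equation}
By \eqref{eq:doubling}, $V_{\lambda A}(r)=\lambda^dV_A(r/\lambda)$ lies between $V_A(r)$ and $\lambda^dV_A(r)$, so
\begin{equation}\label{eq:dilate}
V_{\lambda A}(r)=(1+O(1/m))\,V_A(r)\qquad\text{for all } r>0.
\end{equation}
If $A$ is finite, we can thus take $B=\lambda A$. Assume that $A$ is infinite. We shall cut $A$ along a fine grid and translate the pieces.

\emph{Step 1: The grid.} Let $w>0$ be small and $u\in[0,mw)^d$. For $y\in\Z^d$, divide the cube $u+mwy+[0,mw]^d$ into one \emph{large tile}
\[
P(y):=u+mwy+[w,mw]^d
\]
and $m^d-(m-1)^d\le dm^{d-1}$ \emph{small tiles}, which are closed cubes of side length $w$. Let $N$ be the number of small tiles meeting $A$. Let $n_r(x)\ge1$ be the number of tiles at distance at most $r$ from $x$, and put
\[
D(r):=\int_{A_r}(n_r(x)-1)\,dx.
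\]

Choose $u$ uniformly at random. By periodicity, for any $x$ and $\xi:=r/w\le m$,
\[
\E\,n_r(x)\le\frac{(m-1+2\xi)^d+(m^d-(m-1)^d)(1+2\xi)^d}{m^d}=1+O\Bigl(\frac{\xi+\xi^d}m\Bigr).
\]
For $r_j:=2^{-j}Kw$, $j\ge0$, this gives $\E D(r_j)=O(2^{-j}/K)\,V_A(r_j)$. The small tiles meeting $A$ are contained in $A_{\sqrt d\,w}$, and a given point lies in a small tile with probability at most $d/m$. By \eqref{eq:doubling}, therefore, $\E\,Nw^d=O(1/m)\,V_A(w)$. Hence we can fix $u$ such that
\[
\sum_{j\ge0}\frac{D(r_j)}{V_A(r_j)}+\frac{K^dNw^d}{V_A(w)}=O(1/K).
\]
In particular,
\begin{equation}\label{eq:N}
Nw^d=O(1/m)\,V_A(w).
\end{equation}
Moreover, for $r_{j+1}\le r\le r_j$ we have $D(r)/V_A(r)\le2^dD(r_j)/V_A(r_j)$. Thus
\begin{equation}\label{eq:D}
D(r)=O(1/K)\,V_A(r)\ \text{ for } r\le Kw,\qquad D(r)=o(V_A(r))\ \text{ as } r\to0.
\end{equation}

\emph{Step 2: The set $B$.} Translate each large tile $P(y)$ by $(\lambda-1)mwy=\pm wy$. The translates have side length $(m-1)w$ and are spaced $(m\pm1)w$ apart, so their interiors are disjoint. Let $B'$ be the union of the correspondingly translated sets $A\cap P(y)$. The translate of a point $x\in P(y)$ has distance $|x-mwy|/m\le2\sqrt d\,w$ from $\lambda x$. In each small tile meeting $A$ pick a point $a\in A$, and let $F$ be the set of the points $\lambda a$. Then $F$ has at most $N$ elements and
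\begin{equation}\label{eq:close}
d_H(B'\cup F,\lambda A)\le2\sqrt d\,w.
\end{equation}

The translates of the large tiles meeting $A$ lie within distance $(m+2)\sqrt d\,w$ of $\lambda A$. They are therefore disjoint from a cube $W$ of side length $\ell:=w\lceil N^{1/d}\rceil$ placed at distance $(m+3)\sqrt d\,w$ from $\lambda A$. (If $N=0$, then $W$ is a point.) Translate the $N$ small tiles meeting $A$ into $W$ so that their interiors are disjoint, and let $B''\subset W$ be the union of the translated parts of $A$. Define
\[
B:=B'\cup B''\cup F.
\]
By \eqref{eq:N},
\begin{equation}\label{eq:ell}
\ell^d\le2^dNw^d=O(1/m)\,V_A(w),
\end{equation}
which tends to $0$ with $w$, because $V_A(0)=0$. Thus $d_H(\lambda A\cup W,\lambda A)\to0$ and $d_H(B,\lambda A)\to0$ as $w\to0$.

\emph{Step 3: Radii $r\le Kw$.} We claim that
\begin{equation}\label{eq:cut}
|V_{B'\cup B''}(r)-V_A(r)|\le D(r).
\end{equation}
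On the one hand, summing over the tiles $T$ that meet $A$, we have
\[
V_{B'\cup B''}(r)\le\sum_TV_{A\cap T}(r)\le\int_{A_r}n_r(x)\,dx=V_A(r)+D(r).
\]
On the other hand, a point $x\in A_r$ with $n_r(x)=1$ lies in the interior of a tile $T$ and belongs to $(A\cap T)_r$. The translation of $T$ takes it into $(B'\cup B'')_r$. These points form a set of volume at least $V_A(r)-D(r)$, and the translated tiles do not overlap. This proves \eqref{eq:cut}.

Further, $V_F(r)\le\kappa_dNr^d$, which is $o(V_A(r))$ as $r\to0$ by \eqref{eq:infinite}. For $r\le Kw$, \eqref{eq:doubling} and \eqref{eq:N} give
\[
\frac{Nr^d}{V_A(r)}\le\frac{N(Kw)^d}{V_A(Kw)}\le\frac{K^dNw^d}{V_A(w)}=O(1/K).
\]
Together with \eqref{eq:D} and \eqref{eq:cut}, this shows that $V_B\sim V_A$ and that the estimate in \eqref{eq:goal} holds for $r\le Kw$.

\emph{Step 4: Radii $r\ge Kw$.} By \eqref{eq:close}, we have $\lambda A\subset B_{2\sqrt d\,w}$ and $B\subset(\lambda A\cup W)_{2\sqrt d\,w}$. Hence \eqref{eq:Hausdorff} yields
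\[
(1+2\sqrt d/K)^{-d}\,V_{\lambda A}(r)\le V_B(r)\le(1+2\sqrt d/K)^d\,V_{\lambda A\cup W}(r).
\]
If $w$ is small enough, Lemma~\ref{lem:cube} for the set $\lambda A$ and \eqref{eq:ell} give
\[
V_{\lambda A\cup W}(r)\le(1+1/K)\,V_{\lambda A}(r)+O(1/m)\,V_A(r).
\]
In view of \eqref{eq:dilate}, the proof of \eqref{eq:goal} is complete.
\end{proof}

Two more constructions are needed in the absence of positive increase. In the first one, isolated points create much surface area but little volume.

\begin{Lemma}\label{lem:dust}
Suppose that the sets $A\in\sX$ are infinite and that $p$ is a positive function with $\liminf_{r\to0}rp(r)/V_A(r)=0$. Then $\sU(p,c,k)\cap\sX$ is dense in $\sX$ for all $c>0$ and $k\in\N$.
\end{Lemma}

\begin{proof}
Let $A\in\sX$ and $\eta>0$. For small $r$ put $N:=\lceil\eta V_A(r)/r^d\rceil$, so that $Nr^d\le2\eta V_A(r)$ by \eqref{eq:infinite}. Take a cube $W$ of side length $\ell:=4r\lceil N^{1/d}\rceil$ at distance $4r$ from $A$, and a set $F\subset W$ of $N$ points with mutual distances at least $4r$. Then $\ell^d\le2\cdot8^d\eta V_A(r)$, so $d_H(A\cup W,A)\to0$ as $r\to0$. The set $B:=A\cup F$ satisfies
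\[
V_B(s)=V_A(s)+\kappa_dNs^d\qquad\text{for } s<2r.
\]
Hence $B\in\sX$ and $(V_B)'_+(r)\ge d\kappa_d\,\eta V_A(r)/r$. By hypothesis, this exceeds $c\,p(r)$ for some arbitrarily small values of $r$.

For $s\le r$, \eqref{eq:doubling} gives $Ns^d\le2\eta V_A(s)$. For $s\ge r$, Lemma~\ref{lem:cube} gives $V_B(s)\le(1+\eta+2\cdot16^d\eta)V_A(s)$, provided $r$ is small. Thus $\varrho(A,B)=O(\eta)$ for small $r$, and $\eta$ was arbitrary.
\end{proof}

In the second construction we remove surface area, either by contracting the set or by filling its holes.

\begin{Lemma}\label{lem:fill}
Suppose that $V_A\sim h$ for $A\in\sX$, where $h$ is a gauge function without positive increase. Then $\sL(h',c,k)\cap\sX$ is dense in $\sX$ for all $c>0$ and $k\in\N$.
\end{Lemma}

\begin{proof}
Let $A\in\sX$ and $\eta\in(0,1/2)$. Since $r^d$ has positive increase, $A$ is infinite. By hypothesis, there are $b_n>0$ with $nb_n\to0$ and $h(nb_n)/h(b_n)\to1$. Put $H_n:=h(b_n)$ and define $a_n<b_n$ by $h(a_n)=(1-\eta)H_n$. By \eqref{eq:doubling}, the functions $t\mapsto V_A(ta_n)/H_n$ are locally bounded and equicontinuous on $(0,\infty)$. So along a subsequence, to which we restrict $n$, the limit
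\[
\psi(t):=\lim_n\frac{V_A(ta_n)}{H_n}=\lim_n\frac{h(ta_n)}{H_n}
\]
exists for all $t>0$. It is continuous and nondecreasing, with $\psi(1)=1-\eta$ and $\psi\le1$.

\emph{Case 1: $\psi(4)=1$.} Let $t_0\in(1,4]$ be the least $t$ with $\psi(t)=1$. Let $m\ge2$, $\lambda:=1-1/m$ and $\tau:=\lambda^{-1/2}>1$. As $\psi(t_0/\tau)<1$, the mean value theorem provides $c_1>0$ and $r_n\in(t_0a_n/\tau,\,t_0a_n)$ with $h'(r_n)\ge c_1H_n/a_n$ for large $n$. On the other hand,
\begin{align*}
V_{\lambda A}(r_n)-V_{\lambda A}(r_n/\tau)&=\lambda^d\bigl(V_A(\tau^2r_n)-V_A(\tau r_n)\bigr)\\
&\le V_A(\tau^2t_0a_n)-V_A(t_0a_n)=o(H_n).
\end{align*}
Hence $(V_{\lambda A})'_-(r_n)\le Q_{1/\tau}V_{\lambda A}(r_n)=o(h'(r_n))$, and $\lambda A$ belongs to the $d_H$-open class $\sL(h',c,k)$. By Lemma~\ref{lem:scale}, this class contains a set $B\in\sX$ with $\varrho(A,B)<\eta$.

\emph{Case 2: $\psi(4)<1$.} Then $4a_n<b_n$ for large $n$, and the mean value theorem provides $c_1>0$ and $r_n\in(4a_n,b_n)$ with $h'(r_n)\ge c_1H_n/b_n$. From now on we omit the index $n$. Let $F$ be a maximal subset of $\{x:2a\le d_A(x)\le2b\}$ whose points have mutual distances greater than $a$, and put $B:=A\cup F$. As $F$ is finite, $B\in\sX$. By maximality, $A_{2b}\subset B_{2a}\subset B_{r/2}$, while $B_r\subset A_{2b+r}$. Using \eqref{eq:Q}, we obtain
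\begin{align*}
V_B(r)-V_B(r/2)&\le V_A(2b+r)-V_A(2b)\le r\sup_{2b\le s\le3b}Q_{1/2}V_A(s)\\
&=O(r/b)\,\bigl(V_A(3b)-V_A(b)\bigr)=o(rH/b)
\end{align*}
as $n\to\infty$. Therefore $(V_B)'_-(r)\le Q_{1/2}V_B(r)=o(h'(r))$, and $B\in\sL(h',c,k)$ for large $n$.

It remains to estimate $\varrho(A,B)$. We have $d_H(A,B)\le2b$, and $V_A(nb)\le(1+2\eta)V_A(a)$ for large $n$. The balls of radius $a/2$ centred in $F$ are disjoint and lie in $A_{3b}\setminus A_a$, so $\#F\,\kappa_d(a/2)^d\le2\eta V_A(a)$. For $s\le a$, this and \eqref{eq:doubling} give $V_F(s)\le2^{d+1}\eta V_A(s)$. For $a\le s\le(n-2)b$, we have $V_B(s)\le V_A(nb)\le(1+2\eta)V_A(s)$. For $s\ge(n-2)b$, \eqref{eq:Hausdorff} gives $V_B(s)\le(1+2/(n-2))^dV_A(s)$. Thus $\varrho(A,B)=O(\eta)$ for large $n$.

Since $\eta$ was arbitrary, the lemma follows.
\end{proof}

\begin{Theorem}\label{thm:optimal}
Let $h$ be a gauge function and $M\in(0,\infty)$. Suppose that the class $\sX$ of compact sets $A\subset\R^d$ with $\sM(h;A)=M$ is not empty. Then the following holds for all $A$ in a dense $G_\delta$ subset of the complete metric space $(\sX,\varrho)$.
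\begin{enumerate}
\item[(a)] If $h$ has positive increase, then
\[
\lsS(h';A)=\ls(h)\,M\qquad\text{and}\qquad\usS(h';A)=\us(h)\,M.
\]
\item[(b)] If $h$ does not have positive increase, then
\[
\lsS(h';A)=0\qquad\text{and}\qquad\usS(h';A)=\infty.
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
Replacing $h$ by $Mh$, we may assume that $M=1$.

(a) Let $A\in\sX$. From $V_{\lambda A}(r)=\lambda^dV_A(r/\lambda)$ we get the identity
\[
Q_\lambda V_{\lambda A}(r)=Q_{1/\lambda}V_A(r),\qquad\lambda\ne1.
\]
Combined with \eqref{eq:Q} and \eqref{eq:sigmaQ}, it gives
\begin{align*}
\limsup_{r\to0}\frac{(V_{\lambda A})'_+(r)}{h'(r)}&\ge\limsup_{r\to0}\frac{Q_{1/\lambda}V_A(r)}{h'(r)}\ge\us(h)&&\text{if }\lambda>1,\\
\liminf_{r\to0}\frac{(V_{\lambda A})'_-(r)}{h'(r)}&\le\liminf_{r\to0}\frac{Q_{1/\lambda}V_A(r)}{h'(r)}\le\ls(h)&&\text{if }\lambda<1.
\end{align*}
Let $0<c<\us(h)$, $c'>\ls(h)$ and $k\in\N$. We have shown that $\lambda A\in\sU(h',c,k)$ for $\lambda>1$ and $\lambda A\in\sL(h',c',k)$ for $\lambda<1$. Both classes are $d_H$-open, so by Lemma~\ref{lem:scale} they meet $\sX$ in dense open sets. By Baire's theorem, the intersection of these sets over all $k$ and all rational $c,c'$ is a dense $G_\delta$. By \eqref{eq:VS}, its members $B$ satisfy $\usS(h';B)\ge\us(h)$ and $\lsS(h';B)\le\ls(h)$. Theorem~\ref{thm:bounds} gives the opposite inequalities.

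(b) Here the sets in $\sX$ are infinite and $\liminf_{r\to0}rh'(r)/h(r)=0$. By Lemmas~\ref{lem:dust} and~\ref{lem:fill}, the classes $\sU(h',k,k)$ and $\sL(h',1/k,k)$ meet $\sX$ in dense open sets for every $k$. Apply Baire's theorem and \eqref{eq:VS} as before.
\end{proof}

\section{Characterization of the gauge functions}\label{sec:char}

We can now identify the gauge functions for which volume and surface area carry the same information.

\begin{Theorem}\label{thm:char}
Let $h$ be a gauge function such that at least one bounded subset of $\R^d$ is $h$-Minkowski measurable. The following assertions are equivalent:
\begin{enumerate}
\item[(i)] Every $h$-Minkowski measurable bounded set $A\subset\R^d$ is $h'$-S-measurable.
\item[(ii)] For every bounded $A\subset\R^d$ with $V_A(0)=0$ and every $M\in(0,\infty)$, one has $\sM(h;A)=M$ if and only if $\sS(h';A)=M$.
\item[(iii)] $\liminf_{r\to0}rh'(r)/h(r)>0$, and $h'(s)/h'(r)\to1$ as $r\to0$, $s/r\to1$.
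\end{enumerate}
\end{Theorem}

\begin{proof}
Theorem~\ref{thm:bounds} shows that (iii) implies (ii), and (ii) obviously implies (i). Assume (i), and choose $M$ such that the class $\sX$ in Theorem~\ref{thm:optimal} is not empty. By \eqref{eq:abel}, every $A\in\sX$ has $\sS(h';A)=M$. So Theorem~\ref{thm:optimal} forces $h$ to have positive increase and $\ls(h)=\us(h)=1$. Now (iii) follows from Proposition~\ref{prop:cond}.
\end{proof}

\begin{Theorem}\label{thm:twochar}
Let $h$ be a gauge function such that $V_A\approx h$ for at least one bounded set $A\subset\R^d$. Then $S_A\approx h'$ holds for all such sets if and only if $h'(r)\approx h(r)/r$.
\end{Theorem}

\begin{proof}
Sufficiency is Theorem~\ref{thm:two}. For necessity, take a compact set $A$ with $V_A\approx h$, and hence $S_A\approx h'$. By \eqref{eq:VS} and Proposition~\ref{prop:two}, $rh'(r)/h(r)$ is bounded above near $0$. Suppose that its lower limit is $0$. Then the same is true of $rS_A(r)/V_A(r)$, so $A$ is infinite. Lemma~\ref{lem:dust} with $p=h'$ and Baire's theorem produce a compact set $B$ with $V_B\sim V_A$ and $\usS(h';B)=\infty$, a contradiction.
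\end{proof}

Recall that $h$ is \emph{regularly varying of index $\rho$} if $h(tr)\sim t^\rho h(r)$ for each $t>0$, and \emph{slowly varying} if this holds with $\rho=0$. For such gauge functions of index less than $d$, the existence hypothesis in the theorems above is always met.

\begin{Proposition}\label{prop:exist}
If the gauge function $h$ is regularly varying of index $\rho\in[0,d)$, then there is an $h$-Minkowski measurable compact set in $\R^d$.
\end{Proposition}

\begin{proof}
The function $g:=h^{1/d}$ is increasing and regularly varying of index $\alpha:=\rho/d<1$. In particular, $g(r)/r\to\infty$ as $r\to0$. Let $G$ be the least concave majorant of $g$ on $(0,1]$, which is nondecreasing. We first check that $G\sim g$. Given $\eps>0$, we claim that for small $r$
\begin{equation}\label{eq:major}
g(tr)\le\bigl(1+\alpha(t-1)+\eps+\eps t\bigr)g(r),\qquad0<t\le1/r.
\end{equation}
Fix $\beta\in(\alpha,1)$. By Potter's bound \cite[Theorem~1.5.6]{BGT}, there is $x_0>0$ such that $g(tr)\le2t^\beta g(r)$ for $1\le t\le x_0/r$. This gives \eqref{eq:major} for $T\le t\le x_0/r$, with a suitable $T=T(\eps)$. For $x_0/r\le t\le1/r$, \eqref{eq:major} follows from $g(r)/r\to\infty$. For $t\le T$, monotonicity and regular variation give $g(tr)\le(t^\alpha+\eps)g(r)$ uniformly for small $r$, and $t^\alpha\le1+\alpha(t-1)$. This proves the claim. The right hand side of \eqref{eq:major} is affine in $t$, so $G(r)\le(1+2\eps)g(r)$.

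Next put $l_j:=2\sup\{r\in(0,1):G'_+(r)\ge2j\}$ for $j\ge1$. Then $\#\{j:l_j>2r\}=\lfloor G'_+(r)/2\rfloor$ for almost every $r\in(0,1)$, and so $\sum_jl_j<\infty$. The compact set $F:=\{0\}\cup\{\sum_{i\ge j}l_i:j\ge1\}\subset\R$ satisfies
\[
V_F(r)=2r+\sum_j\min(l_j,2r)=2r+2\int_0^r\lfloor G'_+(s)/2\rfloor\,ds=G(r)+O(r)\sim g(r).
\]

Finally, let $A:=F\times\dots\times F\subset\R^d$, and let $\nu_r$ be the probability measure on $[0,1]$ with distribution function $s\mapsto V_F(sr)/V_F(r)$. As $d_A(x)^2=\sum_id_F(x_i)^2$, we have $V_A(r)=V_F(r)^d\,\nu_r^{\otimes d}(\{|x|\le1\})$. For $r\to0$, the measures $\nu_r$ converge weakly to the measure $\nu$ with distribution function $s^\alpha$, which is the point mass at $0$ if $\alpha=0$. The measure $\nu^{\otimes d}$ gives mass zero to the unit sphere and some mass $M>0$ to the unit ball. Hence $V_A\sim Mh$.
\end{proof}

\begin{Corollary}\label{cor:RV}
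Let the gauge function $h$ be regularly varying of index $\rho\in[0,d)$. Every $h$-Minkowski measurable subset of $\R^d$ is $h'$-S-measurable if and only if $\rho>0$ and $rh'(r)/h(r)\to\rho$ as $r\to0$. If $h$ is slowly varying, then there is a compact set $A\subset\R^d$ with
\[
0<\sM(h;A)<\infty,\qquad\lsS(h';A)=0,\qquad\usS(h';A)=\infty.
\]
\end{Corollary}

\begin{proof}
The function $h$ has positive increase exactly if $\rho>0$. In that case \eqref{eq:sigma} reduces to
\[
\ls(h)=\liminf_{r\to0}\frac{\rho\,h(r)}{rh'(r)},\qquad\us(h)=\limsup_{r\to0}\frac{\rho\,h(r)}{rh'(r)}.
\]
Now apply Proposition~\ref{prop:exist} and Theorems~\ref{thm:bounds} and~\ref{thm:optimal}.
\end{proof}

\begin{Remark}
The last statement answers \cite[Question~4.1]{RW13} affirmatively in every dimension. It applies to both gauge functions considered there, $1/|\log r|$ and $1/\log|\log r|$. If arbitrary gauge functions are allowed, there is also a cheap answer. For $\rho>0$ and $0<\theta<1$, the smooth function $h(r)=r^\rho(1+\theta\rho\,r\sin(1/r))$ satisfies $h(r)\sim r^\rho$, whereas $h'(r)\sim\rho r^{\rho-1}(1-\theta\cos(1/r))$. This example shows that the relation $rh'(r)/h(r)\to\rho$, which is used in \cite{EW}, has to be assumed in addition to smoothness and regular variation.
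\end{Remark}

Our results describe the gauge functions satisfying \eqref{eq:equiv} among those for which it is not vacuous. Beyond Proposition~\ref{prop:exist}, we have not determined when it is vacuous.

\begin{question}
For which gauge functions $h$ is there an $h$-Minkowski measurable compact set in $\R^d$, $d\ge2$?
\end{question}

\section{The planar Brownian path}\label{sec:BM}

Let $Z\subset\R^2$ be the path of a standard Brownian motion up to time $1$. Almost surely, $V_Z(r)\sim\pi/|\log r|$. By Corollary~\ref{cor:RV}, the asymptotics of the boundary length $S_Z(r)$ cannot be deduced from this fact alone. However, the Kneser property does suffice once a remainder estimate is available.

\begin{Proposition}\label{prop:rem}
Let $f$ be a Kneser function of order $d$ and let $n\in\N$. Suppose that $f(r)=g(r)+O(|\log r|^{-2n})$ as $r\to0$, where $g$ is a $C^2$ function such that $rg'(r)$ and $r^2g''(r)$ are bounded near $0$. Then
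\[
f'_\pm(r)=g'(r)+O\bigl(r^{-1}|\log r|^{-n}\bigr)\qquad\text{as } r\to0.
\]
\end{Proposition}

\begin{proof}
Put $\delta:=|\log r|^{-n}$ and $t:=1\pm\delta$. By Taylor's formula,
\[
f(tr)-f(r)=g(tr)-g(r)+O(\delta^2)=(t-1)\,rg'(r)+O(\delta^2).
\]
Hence $Q_tf(r)=g'(r)+O(\delta/r)$ for both signs, and \eqref{eq:Q} applies.
\end{proof}

We use the following theorem of Le Gall \cite{LG}, in the form recalled in \cite[Section~1]{BR}. There are a constant $c\in\R$ and random variables $\gamma_1=1,\gamma_2,\gamma_3,\dots$, the renormalized self-intersection local times at time $1$, such that almost surely, for every $n\in\N$,
\begin{equation}\label{eq:LG}
V_Z(r)=\sum_{j=1}^n\frac{(-1)^{j-1}\gamma_j}{u(r)^j}+o\bigl(u(r)^{-n}\bigr)\quad\text{as } r\to0,\qquad u(r):=\frac1\pi\log\frac1r+c.
\end{equation}
This expansion may be differentiated term by term.

\begin{Theorem}
Almost surely, for every $n\in\N$,
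\[
S_Z(r)=\frac1{\pi r}\Biggl(\sum_{j=1}^n\frac{(-1)^{j-1}j\,\gamma_j}{u(r)^{j+1}}+O\bigl(u(r)^{-n-2}\bigr)\Biggr)\qquad\text{as } r\to0.
\]
In particular, $S_Z(r)\sim\pi/(r\log^2r)$ almost surely. Thus, for $h(r)=1/|\log r|$, we have $\sS(h';Z)=\sM(h;Z)=\pi$.
\end{Theorem}

\begin{proof}
Fix a path for which \eqref{eq:LG} holds for all $n$, and let $g$ be the sum of the first $2n+4$ terms. Since $u'(r)=-1/(\pi r)$, the hypotheses of Proposition~\ref{prop:rem} hold for $f=V_Z$, with $n+2$ in place of $n$. By \eqref{eq:VS}, $S_Z(r)=g'(r)+O(r^{-1}u(r)^{-n-2})$. The terms of $g'$ with $j>n$ are absorbed by the error term.
\end{proof}

\begin{Remark}
The expected boundary length was studied in \cite{RSS}, and the almost sure asymptotics of the surface area in dimensions $d\ge3$ were found in \cite{HR}. For recent strong laws concerning the holes of $Z_r$, see \cite{Gu}.
\end{Remark}

\end{document}
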